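\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\pr{\textup{P}}
\def\ex{\textup{E}}
\def\la{\lambda}
\def\bq{\mathbf q}
\def\bs{\mathbf s}
\def\bx{\mathbf x}
\def\by{\mathbf y}

\begin{document}

\title[Number of strict local minima]{On the number of strict local minima of a quadratic function on a product of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quadratic function, affine in each block of variables, on a product of $n$ simplices with $q_1,\dots,q_n$ vertices. Equivalently, we consider a Potts model, or a fitness landscape, with arbitrary pairwise interactions. How many strict local minima can there be? For $q_1=\dots=q_n=2$, Holzman conjectured and Spink proved that the answer is $\binom{n}{\lfloor n/2\rfloor}$. We solve the problem for all $n$ and all $q_i$: the answer is the largest coefficient of $\prod_i(1+\xi+\dots+\xi^{q_i-1})$. This is also the maximum number of strict Nash equilibria of a polymatrix game. For two states per site, and fixed $d$, we show that the maximum number of minima that are strict against all changes of up to $d$ sites has order $2^nn^{-\lfloor d/2\rfloor-1/2}$. Kleitman's partition method breaks down when a site has three states. We replace the partition with a nested family of sets, built from optimal assignments and analyzed through their dual variables.
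\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Delta_q=\{\bx\in\mathbb R^q:\bx\ge\mathbf 0,\ \sum_jx_j=1\}$. Minimization of a quadratic function on a product of such simplices is known as multi-standard quadratic optimization, see Bomze and Schachinger \cite{BS}. We are concerned with the case when no block of variables interacts with itself:
\begin{align}
&\min\ f(\bx_1,\dots,\bx_n)=\sum_{i}\mathbf b_i^T\bx_i+\sum_{i<j}\bx_i^TQ_{ij}\bx_j,\label{prob}\\
&\text{ s.t. }\ \bx_i\in\Delta_{q_i},\quad i\in[n].\label{constr}
\end{align}
The vectors $\mathbf b_i$ and the $q_i\times q_j$ matrices $Q_{ij}$ are arbitrary. The vertices of the feasible set are indexed by $\bs\in\Omega:=[q_1]\times\dots\times[q_n]$, and at the vertices $f$ becomes
\begin{equation}\label{potts}
F(\bs)=\sum_ib_i(s_i)+\sum_{i<j}Q_{ij}(s_i,s_j).
\end{equation}
We call $i$ a site and $s_i$ its state. The strict local minima of $f$ are exactly the vertices $\bs$ at which every change of a single state increases $F$ (Proposition \ref{opt}).

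The function \eqref{potts} is the energy of a Potts model, and the objective of a weighted constraint satisfaction problem with two variables per constraint. In genetics, $-F$ is a fitness landscape with pairwise epistasis, and its strict local maxima are the fitness peaks; here $q_i=4$ for nucleotides and $q_i=20$ for amino acids. For the expected number of peaks in random landscapes see, for instance, Ghafari et al.\ \cite{Gh}. Our interest is in the largest possible number.

For two states per site this number is known. Holzman conjectured that it is $\binom{n}{\lfloor n/2\rfloor}$, and Spink \cite{Sp} proved the conjecture by generalizing Sperner's theorem. The values $3$ and $6$, for $n=3$ and $n=4$, appear also in Crona and Luo \cite{CL}, who relate the number of peaks to higher-order epistasis. For three or more states the maximum has not, to our knowledge, been determined. Two upper bounds are readily available, say for $q_i\equiv q$. One is $q^{n-1}$, which holds for every function on $\Omega$. The other is $q^n2^{-n}\binom{n}{\lfloor n/2\rfloor}$, obtained by applying Spink's theorem to a random binary subcube. Neither is sharp in general.

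To state our results, let $W_m(\bq)$ be the sum of the $m$ largest coefficients of
\[
\prod_{i=1}^n\bigl(1+\xi+\dots+\xi^{q_i-1}\bigr),
\]
and let $W(\bq)=W_1(\bq)$. By the theorem of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK}, $W(\bq)$ is the size of the largest antichain in the product of chains $[q_1]\times\dots\times[q_n]$.

\begin{Theorem}\label{A}
For all $n$ and all $q_1,\dots,q_n$, the problem \eqref{prob}--\eqref{constr} has at most $W(\bq)$ strict local minima. The bound is attained in every case.
\end{Theorem}

\noindent{\bf Notes.} {\bf (i)} For fixed $q_i\equiv q\ge2$, the local limit theorem gives
\[
W(\bq)\sim q^n\sqrt{\frac{6}{\pi(q^2-1)n}},\qquad n\to\infty.
\]
This is smaller than the subcube bound by the factor $\sqrt{(q^2-1)/3}$.
{\bf (ii)} With pairwise epistasis, three nucleotide sites carry at most $12$ peaks, and three amino acid sites at most $300$. Without that restriction the maxima are $16$ and $400$. So a landscape with more than $W(\bq)$ peaks has higher-order epistasis, and no increasing transformation of the fitness scale can remove it.

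The proof does not require a common objective function. Consider a game in which player $i$ chooses $s_i\in[q_i]$ and receives $u_i(\bs)$. A profile $\bs$ is a \emph{strict equilibrium} if, for every $i$, each change of $s_i$ alone decreases $u_i$. Call the game \emph{split} if
\begin{equation}\label{split}
u_i(\bs)=g_i(s_1,\dots,s_i)+h_i(s_i,\dots,s_n),\qquad i\in[n],
\end{equation}
for some real functions $g_i,h_i$. Every polymatrix game, i.e.\ a game with $u_i(\bs)=b_i(s_i)+\sum_{j\ne i}A_{ij}(s_i,s_j)$, is split. No relation between $A_{ij}$ and $A_{ji}$ is needed.

\begin{Theorem}\label{B}
A split game has at most $W(\bq)$ strict equilibria. More generally, given $m$ split games with the same $g_1,\dots,g_n$, at most $W_m(\bq)$ profiles are strict equilibria of at least one of the games. Both bounds are attained by polymatrix games.
\end{Theorem}

\noindent{\bf Note.} In particular, if the matrices $Q_{ij}$ in \eqref{prob} are fixed and the linear term is chosen in $m$ ways, then at most $W_m(\bq)$ distinct strict local minima occur altogether.

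Local search often changes several sites at a time. Call $\bs$ a \emph{$d$-strict minimum} of $F$ if $F(\bs')>F(\bs)$ for every $\bs'\neq\bs$ that differs from $\bs$ in at most $d$ sites.

\begin{Theorem}\label{C}
Fix $d\ge1$, and let all $q_i\ge2$. The function \eqref{potts} has at most
\[
C_d\,n^{-\lfloor d/2\rfloor-1/2}\prod_{i=1}^nq_i
\]
$d$-strict minima, where $C_d$ depends on $d$ only. For $q_i\equiv2$ this order of magnitude is attained.
\end{Theorem}

These questions are related to the Littlewood--Offord problem. Let $F(\bs)=\|\sum_is_i\mathbf a_i-\mathbf c\|^2$, with $s_i\in\{0,1\}$ and $\|\mathbf a_i\|\ge1$. Then every $\bs$ with $F(\bs)<1/4$ is a strict local minimum. The sharp bound on the number of such $\bs$ is due to Erd\H os \cite{Er} on the line, and to Kleitman \cite{Kl} in general. The exponents in Theorem \ref{C} are those found, for a single linear form, by S\'ark\"ozy and Szemer\'edi \cite{SS} and by Hal\'asz \cite{Ha}.

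From \cite{BTK} and \cite{Kl} we take the plan of adding one site at a time, and the sizes of the pieces to aim for. Kleitman partitions the cube into blocks, each containing at most one of the points being counted. With three states, blocks of the required sizes may not exist; an example is given in Section \ref{onesite}. Instead we construct sets $Y_1\subseteq Y_2\subseteq\cdots$ such that $Y_k$ contains at most $k$ equilibria, and is at least as large as the first $k$ blocks would be together. Counting by unions of blocks is in the spirit of Greene and Kleitman \cite{GK}. The new step is the construction of the sets $Y_k$ from assignment problems.

Section \ref{prelim} collects the optimality condition and the standard facts that we use. The proofs are in Section \ref{proofs}, and Section \ref{concl} lists some remaining questions.

\section{Preliminaries}\label{prelim}

We begin by passing from \eqref{prob}--\eqref{constr} to the discrete problem.

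\begin{Proposition}\label{opt}
A feasible point is a strict local minimum of $f$ if and only if it is a vertex whose index $\bs$ is a $1$-strict minimum of $F$.
\end{Proposition}

\begin{proof}
If some $\bx_i$ is not a vertex of $\Delta_{q_i}$, the point is interior to a feasible segment along which only $\bx_i$ varies. Since $f$ is affine on that segment, the point is not a strict local minimum. Consider a vertex. The edges leaving it correspond to the changes of a single state, and $f$ is affine on each edge. So at a strict local minimum every such change increases $F$. Conversely, if every such change increases $F$, then the derivative of $f$ is positive along each edge. It is then positive in every nonzero feasible direction, and the vertex is a strict local minimum.
\end{proof}

Next we recall the chain sizes from \cite{BTK}. Let $\la=(\la_1\ge\dots\ge\la_L)$ be a sequence of positive integers, and let $q\ge1$. Denote by $\la*q$ the nonincreasing arrangement of the numbers
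\begin{equation}\label{hook}
\ell(j,r):=\la_r+q+1-2j,\qquad r\in[L],\quad 1\le j\le\min(q,\la_r).
\end{equation}
Starting from the one-term sequence $(1)$, define
\[
\la(\bq)=\bigl(\cdots((1)*q_1)*\cdots\bigr)*q_n.
\]

\begin{Lemma}\label{sizes}
The terms of $\la*q$ add up to $q\sum_r\la_r$. Furthermore,
\[
W_m(\bq)=\sum_r\min\bigl(m,\la_r(\bq)\bigr).
\]
In particular, $\la(\bq)$ has exactly $W(\bq)$ terms.
\end{Lemma}

\begin{proof}
Put $\langle k\rangle=\xi^{k-1}+\xi^{k-3}+\dots+\xi^{1-k}$. Cutting a $k\times q$ rectangle into hooks, we get
\[
\langle k\rangle\langle q\rangle=\sum_{j=1}^{\min(k,q)}\langle k+q+1-2j\rangle .
\]
Setting $\xi=1$ proves the first claim. By induction, $\prod_i\langle q_i\rangle=\sum_r\langle\la_r(\bq)\rangle$, and all $\la_r(\bq)$ have the same parity. The nonzero coefficients of $\prod_i\langle q_i\rangle$ are those of the polynomial defining $W_m(\bq)$. Any $m$ exponents pick up at most $\min(m,\la_r)$ terms of $\langle\la_r\rangle$. Equality holds for all $r$ at once if we take $m$ exponents of the right parity that are closest to $0$.
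\end{proof}

We also need two standard properties of the assignment problem. Let $X$ be a finite set of \emph{rows}, and let $\sigma_1,\dots,\sigma_N$ be \emph{slots}. Some pairs $(a,\sigma)$ of a row and a slot are declared \emph{eligible}, and these pairs have real costs $c(a,\sigma)$. An assignment of a set of slots is an injective map $\mu$ from that set to $X$ such that all pairs $(\mu(\sigma),\sigma)$ are eligible.

\begin{Lemma}\label{assign}
Suppose that $\{\sigma_1,\dots,\sigma_N\}$ has an assignment. Then there are minimum-cost assignments $\mu^k$ of $\{\sigma_1,\dots,\sigma_k\}$, $0\le k\le N$, with the following properties.
\begin{itemize}
\item[(1)] The image of $\mu^k$ is contained in the image of $\mu^{k+1}$.
\item[(2)] For each $k$ there are real numbers $v(\sigma_1),\dots,v(\sigma_k)$ and $\pi(a)\ge0$, $a\in X$, such that
\[
v(\sigma)\le c(a,\sigma)+\pi(a)
\]
for all eligible pairs with $\sigma\in\{\sigma_1,\dots,\sigma_k\}$. Equality holds when $a=\mu^k(\sigma)$, and $\pi(a)=0$ outside the image of $\mu^k$.
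\end{itemize}
\end{Lemma}

\begin{proof}
(1) Given $\mu^k$, let $\nu$ be any minimum-cost assignment of the first $k+1$ slots. View both as matchings. The component of their symmetric difference that contains $\sigma_{k+1}$ is an alternating path $P$. Each earlier slot is covered by both matchings, so $P$ ends at a row covered by $\nu$ and not by $\mu^k$. Now $\mu^k\triangle P$ and $\nu\triangle P$ assign the first $k+1$ and the first $k$ slots respectively, and their total cost equals that of $\nu$ and $\mu^k$. Hence both are optimal. Take $\mu^{k+1}=\mu^k\triangle P$.

(2) The linear program
\[
\min\sum c(a,\sigma)x_{a\sigma}:\qquad\sum_ax_{a\sigma}=1,\quad\sum_\sigma x_{a\sigma}\le1,\quad x_{a\sigma}\ge0,
\]
over the eligible pairs has integral vertices, so $\mu^k$ solves it. Let $(v,\pi)$ be an optimal dual solution. The claims are dual feasibility and complementary slackness.
\end{proof}

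Finally, the proof of Theorem \ref{C} uses two classical results.

\begin{Lemma}[Erd\H os \cite{Er}]\label{LO}
Let $a_1,\dots,a_k$ be real, with $|a_j|\ge\tau>0$, and let $y_1,\dots,y_k$ be independent uniform signs. For every positive integer $m$ and every open interval $I$ of length $2m\tau$,
\[
\pr\Bigl\{\sum_ja_jy_j\in I\Bigr\}\le m\,2^{-k}\binom{k}{\lfloor k/2\rfloor}\le\frac{m}{\sqrt k}.
\]
\end{Lemma}

\begin{Lemma}[Bose and Chowla \cite{BC}]\label{Bt}
For every prime $p$ and every $t\ge1$, there are $p$ integers in $[0,p^t)$ such that distinct $t$-element multisets of them have distinct sums.
\end{Lemma}

\section{Proofs}\label{proofs}

We first prove the inductive step, which contains the main idea. The theorems of Section 1 are then restated and proved in turn.

\subsection{Adding one site}\label{onesite}

A \emph{ranking of type} $\la=(\la_1\ge\dots\ge\la_L)$ on a finite set $X$ is a map $\rho:X\to[L]$ with $|\rho^{-1}(r)|=\la_r$ for all $r$. A set $E\subseteq X$ is \emph{$\rho$-thin} if
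\begin{equation}\label{thin}
\bigl|\{a\in E:\rho(a)\le p\}\bigr|\le p\qquad\text{for all integers }p\ge0.
\end{equation}
So a thin set has at most $L$ elements, and its subsets are thin.

Given $\rho$ and a function $g:X\times[q]\to\mathbb R$, we call $E\subseteq X\times[q]$ \emph{admissible} if it meets two conditions.
\begin{itemize}
\item[A.1] For each $z\in[q]$, the section $E_z=\{a:(a,z)\in E\}$ is $\rho$-thin.
\item[A.2] There exists $h\in\mathbb R^q$ such that, for all $(a,z)\in E$ and $y\ne z$,
\[
g(a,z)+h_z>g(a,y)+h_y.
\]
\end{itemize}
The vector $h$ may depend on $E$. We think of $X\times[q]$ as an array of cells, with rows $a$ and columns $z$. By A.2, an admissible set has at most one cell in each row.

\begin{Proposition}\label{step}
For every ranking $\rho$ of type $\la$ on $X$, and every $g$, there is a ranking $\rho'$ of type $\la*q$ on $X\times[q]$ such that all admissible sets are $\rho'$-thin.
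\end{Proposition}

\noindent{\bf Note.} One cannot require that an admissible set contain at most one cell of each rank. Take $X=[3]$, $\la=(3)$, $q=3$, and $g(a,z)=-1_{\{a=z\}}$. Any two off-diagonal cells in different rows and different columns form an admissible set. So each rank could hold at most two off-diagonal cells. Since $\la*q=(5,3,1)$, there would be room for only five of the six.

\begin{proof}
{\bf (1)} \emph{The slots.} The slots are the pairs $\sigma=(j,r)$ in \eqref{hook}. List them as $\sigma_1,\dots,\sigma_N$ by nonincreasing $\ell(\sigma)$, breaking ties by increasing $r$. Then $\la*q=(\ell(\sigma_1),\dots,\ell(\sigma_N))$. Put $\Lambda_k=\{\sigma_1,\dots,\sigma_k\}$. Because $\la$ is nonincreasing,
\begin{equation}\label{down}
(j,r)\in\Lambda_k,\quad 1\le j'\le j,\quad 1\le r'\le r\quad\Longrightarrow\quad(j',r')\in\Lambda_k.
\end{equation}
It suffices to construct sets $Y_1\subseteq\dots\subseteq Y_N\subseteq X\times[q]$ such that
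\begin{align}
|Y_k|&\ge\sum_{\sigma\in\Lambda_k}\ell(\sigma),\label{large}\\
|E\cap Y_k|&\le k\quad\text{for every admissible }E.\label{few}
\end{align}
Indeed, $Y_N=X\times[q]$ by \eqref{large} and Lemma \ref{sizes}. List the cells of $Y_1$, then those of $Y_2\setminus Y_1$, and so on. Give rank $1$ to the first $\ell(\sigma_1)$ cells, rank $2$ to the next $\ell(\sigma_2)$ cells, and so on. By \eqref{large}, the cells of rank at most $k$ lie in $Y_k$. So \eqref{few} shows that admissible sets are thin.

\smallskip
{\bf (2)} \emph{The sets $Y_k$.} Declare row $a$ eligible for slot $(j,r)$ if $\rho(a)\ge r$. With each column $z\in[q]$ we associate an assignment problem. Its slots are those $(j,r)$ with $j<z$, in the order above, and its costs are
\[
c_z\bigl(a,(j,r)\bigr)=g(a,z)-g(a,j).
\]
There are at most $\la_r$ slots with second coordinate $r$, and they can be assigned to distinct rows of rank $r$. Thus Lemma \ref{assign} applies. For each $k$ it gives a minimum-cost assignment $\mu_z^k$ of $\{(j,r)\in\Lambda_k:j<z\}$, and the images $U_z^k$ of these assignments are nested in $k$.

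Let $R_z^k$ be the number of slots in $\Lambda_k$ with first coordinate $z$. By \eqref{down}, these slots are $(z,1),\dots,(z,R_z^k)$. Define
\begin{equation}\label{defY}
Y_k=\bigl\{(a,z):\ \rho(a)\le R_z^k\ \text{ or }\ a\in U_z^k\bigr\}.
\end{equation}
The sets $Y_k$ are nested. From now on $k$ is fixed, and we write $\Lambda,\mu_z,U_z,R_z,Y$ without it.

\smallskip
{\bf (3)} \emph{Proof of \eqref{large}.} Let $t_r$ be the number of slots in $\Lambda$ with second coordinate $r$. By \eqref{down}, these are $(1,r),\dots,(t_r,r)$, and $r\le R_z$ if and only if $t_r\ge z$.

Column $z$ of $Y$ contains the $\sum_{r:\,t_r\ge z}\la_r$ rows of rank at most $R_z$. If $t_r<z$, then $\mu_z$ assigns all $t_r$ slots with second coordinate $r$. It assigns them to rows of rank at least $r>R_z$, and those rows have not been counted yet. Since $\mu_z$ is injective,
\[
|Y|\ge\sum_{z=1}^q\Bigl(\sum_{r:\,t_r\ge z}\la_r+\sum_{r:\,t_r<z}t_r\Bigr)
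=\sum_rt_r(\la_r+q-t_r)=\sum_r\sum_{j=1}^{t_r}\ell(j,r).
\]

\smallskip
{\bf (4)} \emph{Proof of \eqref{few}.} Let $v_z,\pi_z$ be the dual variables for $\mu_z$, from Lemma \ref{assign}(2). For $\sigma=(j,r)\in\Lambda$, the number $v_z(\sigma)$ is thus defined for $z>j$; we also put $v_j(\sigma)=0$. Then, for all $z\ge j$ and all rows $a$ with $\rho(a)\ge r$,
\begin{equation}\label{dual}
g(a,j)+v_z(\sigma)\le g(a,z)+\pi_z(a).
\end{equation}
Equality holds if $z>j$ and $a=\mu_z(\sigma)$. Also $\pi_z\ge0$, and $\pi_z(a)=0$ for $a\notin U_z$.

Let $E$ be admissible, with $h$ as in A.2. The inequalities in A.2 are strict. After a small perturbation of $h$ we may therefore assume that, for every $\sigma=(j,r)\in\Lambda$, the maximum
\[
w(\sigma):=\max_{z\ge j}\bigl(v_z(\sigma)+h_z\bigr)
\]
is attained at a single column $z(\sigma)$. If $z(\sigma)>j$, we say that $\sigma$ is \emph{occupied}, and we call the row $\mu_{z(\sigma)}(\sigma)$ its \emph{occupant}. Let $p_j$ be the largest $p\in\{0,\dots,R_j\}$ such that none of $(j,1),\dots,(j,p)$ is occupied. There are at most $\sum_j(R_j-p_j)$ occupants. We claim that
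\begin{equation}\label{claim}
(a,z)\in E\cap Y,\ \text{ $a$ is not an occupant}\quad\Longrightarrow\quad\rho(a)\le p_z.
\end{equation}
Granting this, A.1 shows that column $z$ contains at most $p_z$ such cells. Each occupant accounts for at most one cell of $E$. Hence
\[
|E\cap Y|\le\sum_j(R_j-p_j)+\sum_zp_z=\sum_jR_j=k.
\]

It remains to prove \eqref{claim}. For a cell $(a,z)$ as in \eqref{claim}, put
\begin{equation}\label{V}
V=\max_{y\in[q]}\bigl(g(a,y)+\pi_y(a)+h_y\bigr).
\end{equation}
Applying \eqref{dual} in column $z(\sigma)$, we have
\begin{equation}\label{upper}
g(a,j)+w(\sigma)\le V\qquad\text{for all }\sigma=(j,r)\in\Lambda\text{ with }r\le\rho(a).
\end{equation}
Let $y$ be any maximizer in \eqref{V}. Suppose $a\in U_y$, so that $a=\mu_y(\sigma)$ for some $\sigma=(j,r)\in\Lambda$ with $j<y$ and $r\le\rho(a)$. The equality case of \eqref{dual} gives $V=g(a,j)+v_y(\sigma)+h_y$. By \eqref{upper}, $v_y(\sigma)+h_y\ge w(\sigma)$, whence $z(\sigma)=y>j$. This makes $a$ the occupant of $\sigma$, a contradiction.

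So $a\notin U_y$, and hence $\pi_y(a)=0$, for every maximizer $y$. If such a $y$ differed from $z$, then A.2 would give $V=g(a,y)+h_y<g(a,z)+h_z\le V$. Therefore $y=z$, and
\[
V=g(a,z)+h_z,\qquad a\notin U_z.
\]
Since $(a,z)\in Y$, the definition \eqref{defY} now forces $\rho(a)\le R_z$. Thus for each $r\le\rho(a)$ the slot $\sigma=(z,r)$ belongs to $\Lambda$. For this slot, \eqref{upper} reads $w(\sigma)\le h_z=v_z(\sigma)+h_z$. So $z(\sigma)=z$, and $\sigma$ is not occupied. It follows that $p_z\ge\rho(a)$, which is \eqref{claim}.
\end{proof}

\subsection{The exact bounds}

Iterating Proposition \ref{step}, we obtain Theorem \ref{B} in a slightly stronger form.

\begin{Theorem}\label{B1}
Given $g_1,\dots,g_n$, there is a ranking $\rho$ of type $\la(\bq)$ on $\Omega$ such that, for all $h_1,\dots,h_n$, the strict equilibria of the game \eqref{split} form a $\rho$-thin set. Consequently $m$ such games have at most $W_m(\bq)$ distinct strict equilibria. This bound is attained by polymatrix games.
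\end{Theorem}

\begin{proof}
Let $\Omega_i=[q_1]\times\dots\times[q_i]$. The set $\Omega_0$ is a single point, with the ranking $\rho_0$ of type $(1)$. Given $\rho_{i-1}$, let $\rho_i$ be the ranking on $\Omega_i$ supplied by Proposition \ref{step} with $X=\Omega_{i-1}$, $q=q_i$ and $g=g_i$. Then $\rho:=\rho_n$ has type $\la(\bq)$, and it does not depend on $h_1,\dots,h_n$.

Fix $h_1,\dots,h_n$. For a tail $\theta=(s_{i+1},\dots,s_n)$, let $E^i(\theta)$ be the set of $a\in\Omega_i$ such that, in the profile $(a,\theta)$, each of the players $1,\dots,i$ loses by every unilateral change. We show by induction on $i$ that $E^i(\theta)$ is $\rho_i$-thin for every $\theta$. This is trivial for $i=0$. For $i\ge1$, the section of $E^i(\theta)$ at $z\in[q_i]$ is contained in $E^{i-1}(z,\theta)$, so A.1 holds. By \eqref{split}, the condition on player $i$ is A.2, with the vector $(h_i(z,\theta))_{z\in[q_i]}$. Thus $E^i(\theta)$ is admissible, hence $\rho_i$-thin. For $i=n$, this is the set of strict equilibria.

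Write $\la=\la(\bq)$, and let $p$ be the number of $r$ with $\la_r\ge m$. A union of $m$ thin sets contains at most $mp$ elements of rank at most $p$. By Lemma \ref{sizes}, its size is at most
\[
mp+\sum_{r>p}\la_r=\sum_r\min(m,\la_r)=W_m(\bq).
\]

For sharpness, take an integer $c$ and the polymatrix game
\[
u_i(\bs)=2cs_i-s_i^2-2s_i\sum_{j\ne i}s_j.
\]
Here $g_i=-2s_i\sum_{j<i}s_j$ does not depend on $c$. The payoff $u_i$ differs from $-(\sum_js_j-c)^2$ by terms free of $s_i$. So every $\bs$ with $\sum_js_j=c$ is a strict equilibrium. The $m$ most frequent values of $\sum_js_j$ give $W_m(\bq)$ profiles.
\end{proof}

\begin{Theorem}\label{A1}
The maximum number of strict local minima of the problem \eqref{prob}--\eqref{constr} is $W(\bq)$.
\end{Theorem}

\begin{proof}
By Proposition \ref{opt}, we need to count the $1$-strict minima of $F$. Let $-u_i$ be the sum of the terms in \eqref{potts} that involve $s_i$. This defines a polymatrix game whose strict equilibria are exactly those minima, so there are at most $W(\bq)$ of them. The function $F(\bs)=(\sum_is_i-c)^2$ has the form \eqref{potts}. It attains the bound when $c$ is a most frequent value of $\sum_is_i$.
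\end{proof}

\subsection{Changing several sites at a time}

We start with two states per site, which we denote by $\pm1$. For $J\subseteq[n]$, let $\bs^J$ be $\bs$ with the signs in $J$ reversed. By \eqref{potts},
\[
F(\bs^{\{i\}})-F(\bs)=s_iL_i(\bs),\qquad L_i(\bs)=\beta_i+\sum_{j\ne i}a_{ij}s_j,
\]
for some real $\beta_i,a_{ij}$. Below, $\by$ is uniformly distributed on $\{\pm1\}^n$.

\begin{Lemma}\label{most}
Let $N_1(\by)=|\{i:y_iL_i(\by)>0\}|$. Then
\[
\pr\{N_1\ge5n/8\}\le32\,n^{-1/2}.
\]
\end{Lemma}

\begin{proof}
Let $\phi_i=1$ if $L_i\ge0$, and $\phi_i=-1$ otherwise. Then $Z:=\sum_iy_i\phi_i\ge2N_1-n$. For $j\ne i$, write $\phi_i=\alpha_{ij}+y_jD_{ij}$, where $\alpha_{ij}$ and $D_{ij}$ depend on neither $y_i$ nor $y_j$. Then $\ex[y_i\phi_i\,y_j\phi_j]=\ex[D_{ij}D_{ji}]$, and so
\[
\ex[Z^2]\le n+\sum_i\sum_{j\ne i}\ex[D_{ij}^2].
\]
We now use the usual influence bound for threshold functions. As $\phi_i$ is monotone in $y_j$, the function $D_{ij}$ takes its values in $\{0,1\}$ or in $\{0,-1\}$. Hence $\ex[D_{ij}^2]=|\ex[y_j\phi_i]|$. By the Bessel and Cauchy--Schwarz inequalities, the inner sum is at most $\sqrt n$. Thus $\ex[Z^2]\le2n^{3/2}$, and $\pr\{Z\ge n/4\}\le32\,n^{-1/2}$.
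\end{proof}

\begin{Theorem}\label{C1}
Let $t=\lfloor d/2\rfloor$, and let all $q_i\ge2$. The fraction of the points of $\Omega$ that are $d$-strict minima is at most $C_d\,n^{-t-1/2}$. For $q_i\equiv2$ it can be at least $c_d\,n^{-t-1/2}$, with $c_d>0$.
\end{Theorem}

\begin{proof}
{\bf (1)} \emph{Upper bound for $q_i\equiv2$.} The case $t=0$ follows from Theorem \ref{A1}. So let $t\ge1$; we may assume $n\ge16t$. As in S\'ark\"ozy and Szemer\'edi \cite{SS}, we surround each minimum by many nearby points, and bound the total number of those points.

Let $\mathcal M$ be the set of $d$-strict minima. Any two of them differ in more than $d\ge2t$ sites. So the points $\bs^J$, with $\bs\in\mathcal M$ and $|J|=t$, are all distinct.

Put $k=\lfloor n/(16t)\rfloor$. For each $i$, let $H_i$ consist of $k$ indices $j\ne i$ with the largest $|a_{ij}|$, and let $\tau_i=\min_{j\in H_i}|a_{ij}|$. If $\bs\in\mathcal M$, and the $t$-set $J$ misses $H_i\cup\{i\}$, then $\by=\bs^J$ satisfies
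\begin{equation}\label{near}
y_iL_i(\by)\ge s_iL_i(\bs)-2t\tau_i>-2t\tau_i.
\end{equation}
A random $t$-set meets $H_i\cup\{i\}$ with probability at most $t(k+1)/n\le1/8$. By Markov's inequality, at least half of the $t$-sets miss $H_i\cup\{i\}$ for at least $3n/4$ indices $i$. Define
\[
N_2(\by)=\bigl|\{i:-2t\tau_i<y_iL_i(\by)\le0\}\bigr|.
\]
By \eqref{near}, at least $\frac12\binom nt|\mathcal M|$ points satisfy $N_1+N_2\ge3n/4$.

If $\tau_i=0$, the index $i$ never contributes to $N_2$. If $\tau_i>0$, we condition on the signs outside $H_i$ and apply Lemma \ref{LO}, obtaining $\pr\{|L_i|<2t\tau_i\}\le2t/\sqrt k$. Therefore $\pr\{N_2\ge n/8\}\le16t/\sqrt k$. Together with Lemma \ref{most}, this gives
\[
\frac12\binom nt\frac{|\mathcal M|}{2^n}\le\frac{32}{\sqrt n}+\frac{16t}{\sqrt k}.
\]
Since $k\ge n/(32t)$, the upper bound follows.

\smallskip
{\bf (2)} \emph{Upper bound for general $q_i$.} Keep a uniformly random pair of states at each site, independently. A given $d$-strict minimum survives with probability $\prod_i(2/q_i)$, and it is then a $d$-strict minimum of the restricted function. Apply part (1) and take expectations.

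\smallskip
{\bf (3)} \emph{Lower bound.} Here it is convenient to denote the states by $0,1$. We need positive integers $a_1,\dots,a_n=O(n^t)$ such that no signed sum of between $1$ and $2t+1$ of them, with distinct indices, vanishes. For $t=0$ take $a_i\equiv1$. For $t\ge1$, choose a prime $p\in[n,2n]$, let $e_1,\dots,e_n$ be distinct integers from Lemma \ref{Bt}, and put $a_i=(2t+1)p^t+e_i$. In a vanishing signed sum the numbers of plus and minus signs must be equal, because the $e_i$ contribute less than $(2t+1)p^t$ in absolute value. So each sign occurs at most $t$ times. Padding both sides with copies of $e_1$, we contradict Lemma \ref{Bt}.

For uniform $\bs$, the integer $\sum_ia_is_i$ has standard deviation $O(n^{t+1/2})$. By Chebyshev's inequality, it takes some value $c$ with probability at least $c_d\,n^{-t-1/2}$. The function $F(\bs)=(\sum_ia_is_i-c)^2$ has the form \eqref{potts}. Since $d\le2t+1$, each of its zeros is a $d$-strict minimum.
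\end{proof}

\section{Conclusion}\label{concl}

The states in \eqref{potts} carry no order, and the interactions are arbitrary. Nevertheless, the largest number of strict local minima is produced by the square of a sum of equally spaced integers. Giving each site its own objective does not increase this number. We have not described all extremal instances. Nor do we know the exact maximum in Theorem \ref{C} for $d\ge2$, or whether its exponent is sharp for every $d$ when there are three or more states.

Our argument uses the absence of quadratic terms within a block. With such terms, local minima need not be vertices, and the problem is open even for one simplex $\Delta_n$. There, the maximum number of strict local minima has an exponential growth rate, which is at most $2$ (Broom, Cannings and Vickers \cite{BCV}) and exceeds $1.49$ (Bomze, Schachinger and Ullrich \cite{BSU}). Our results do not narrow that gap.

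\end{document}
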